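\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{Question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title{Cauchy duals of concave operators and subnormality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cauchy dual subnormality problem asks whether the Cauchy dual of a completely hyperexpansive operator is subnormal. The answer is known to be negative. We prove that it is affirmative up to similarity: the Cauchy dual of every concave operator is similar to a subnormal contraction, with an absolute bound on the condition number. We also solve the original problem for the Dirichlet-type spaces $D(\mu)$ of all finitely supported, and more generally all singular, measures. For these the Cauchy dual of the shift is subnormal exactly when $\mu$ is carried by a pair of antipodal points. Finally, we find non-constant densities for which the Cauchy dual is subnormal.
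\end{abstract}

\maketitle

\section{Introduction}

All Hilbert spaces in this article are complex and separable. We write $\DD$ for the open unit disc and $\TT$ for the unit circle, with normalized area and arc length measures $dA$ and $d\sigma$. For a bounded operator $T$ on $\HH$ and $r\geqslant0$, put
\[
\beta_r(T)=\sum_{j=0}^r(-1)^{r-j}\binom rj T^{*j}T^j .
\]
The operator $T$ is an \emph{$m$-isometry} if $\beta_m(T)=0$, and \emph{$m$-concave} if $\beta_m(T)\leqslant0$. \emph{Concave} means $2$-concave. It is \emph{completely hyperexpansive} if $(-1)^r\beta_r(T)\leqslant0$ for all $r\geqslant1$. An operator is \emph{subnormal} if it is the restriction of a normal operator to an invariant subspace. By a theorem of Agler \cite{Ag}, $S$ is a subnormal contraction if and only if
\begin{equation}\label{agler}
(-1)^r\beta_r(S)\geqslant0,\qquad r\geqslant1 .
\end{equation}

If $T$ is left invertible, then $L_T=(T^*T)^{-1}T^*$ is a left inverse of $T$. Its adjoint $T'=T(T^*T)^{-1}$ is the \emph{Cauchy dual} of $T$, introduced by Shimorin \cite{Sh1}. A concave operator satisfies $T^*T\geqslant I$ \cite{R1}, so its Cauchy dual is a contraction, which is moreover hyponormal \cite{Sh2,Ch}. The Cauchy dual of the Dirichlet shift is the Bergman shift. More generally, Athavale \cite{At} showed that completely hyperexpansive weighted shifts have subnormal Cauchy duals. Chavan then raised the \emph{Cauchy dual subnormality problem}.

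\begin{Question}[\cite{Ch}]\label{Q1}
Is the Cauchy dual of a completely hyperexpansive operator subnormal?
\end{Question}

Anand, Chavan, Jab{\l}o\'nski and Stochel \cite{ACJS1,ACJS2} answered this in the negative, even for cyclic $2$-isometries. Affirmative answers are known under structural hypotheses, such as the kernel condition or the quasi-Brownian condition \cite{ACJS1,BS}. For the problem in two variables, see \cite{Dey}.

Our first result is that the failure can always be removed by an equivalent norm. We have not found this form of the question in the literature. The result holds for all concave operators, and for the class of $m$-concave operators singled out by Ghara, Gupta and Reza \cite{GGR}.

\begin{theorem}\label{thmA}
Let $m\geqslant2$, and let $T$ be a left invertible $m$-concave operator on $\HH$ such that
\begin{equation}\label{hyp}
\beta_r(T)\geqslant\sum_{k=1}^\infty L_T^{*k}\beta_{r+1}(T)L_T^k,\qquad 1\leqslant r\leqslant m-2,
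\end{equation}
the series being strongly convergent. Then there are a normal contraction $J$ on a Hilbert space $\mathcal K$ and an operator $X:\HH\to\mathcal K$ with
\[
XT'=JX,\qquad \|x\|\leqslant\|Xx\|\leqslant C\|x\|,\quad x\in\HH .
\]
The constant $C$ depends only on $m$ and $\|T\|$, and it is absolute when $m=2$. In particular, the Cauchy dual of every concave operator is similar to a subnormal contraction.
\end{theorem}

Condition \eqref{hyp} is void for $m=2$. By \cite[Theorem 1.2]{GGR}, it holds for the shifts on the weighted Dirichlet-type spaces of every order introduced in that paper.

It remains to ask when no change of norm is needed. Let $\mu$ be a semi-spectral measure on $\TT$, that is, a measure whose values are positive operators on a Hilbert space $\EE$. The \emph{Dirichlet-type space} $D(\mu)$ is the completion of the $\EE$-valued polynomials for the inner product
\begin{equation}\label{gram}
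\ip{z^jx}{z^ky}=\delta_{jk}\ip xy+\min(j,k)\int_\TT\zeta^{j-k}\,d\ip{\mu(\zeta)x}y .
\end{equation}
Richter \cite{R2} and Olofsson \cite{Ol} proved that the shifts $M_z$ on these spaces are, up to unitary equivalence, exactly the $2$-isometries $T$ with $\bigcap_nT^n\HH=\{0\}$. Here $\ker M_z^*=\EE$. Chavan, Ghara and Reza posed the classification problem in the scalar case.

\begin{Question}[\cite{CGR}]\label{Q2}
For which finite positive measures $\mu$ on $\TT$ is the Cauchy dual of $M_z$ on $D(\mu)$ subnormal?
\end{Question}

Multiples of $\sigma$ have this property, and so do measures carried by one point or by two antipodal points \cite{CGR}. Counterexamples with two non-antipodal atoms and with three equally spaced atoms appear in \cite{KS,JPS}. As far as we know, the question has remained open even for finitely supported measures. We answer it for every measure that fails the Szeg\H o condition, and we allow operator values.

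\begin{theorem}\label{thmB}
Let $\mu$ be a semi-spectral measure on $\TT$ with $\mu(\TT)$ of trace class. Suppose that the scalar measure $\tau=\operatorname{tr}\mu$ satisfies
\begin{equation}\label{szego}
\int_\TT\log\frac{d\tau}{d\sigma}\,d\sigma=-\infty ,
\end{equation}
where $d\tau/d\sigma$ is the density of its absolutely continuous part. Then the Cauchy dual of $M_z$ on $D(\mu)$ is subnormal if and only if $\mu$ is purely atomic and
\begin{equation}\label{orth}
\mu(\{\zeta,-\zeta\})\,\mu(\{\eta,-\eta\})=0\qquad\text{whenever }\zeta^2\ne\eta^2 .
\end{equation}
In particular, if $\mu$ is a singular scalar measure, then the Cauchy dual is subnormal if and only if $\mu$ is carried by $\{\zeta,-\zeta\}$ for some $\zeta\in\TT$.
\end{theorem}

We do not settle Question \ref{Q2} for measures that satisfy the Szeg\H o condition. One might expect the multiples of $\sigma$ to be the only solutions in that class. Our last result shows that there are others.

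\begin{theorem}\label{thmC}
Let $0<c<1/\sqrt2$ and
\[
d\mu(\zeta)=\Big(\frac12+\frac{c^2}{1-2c^2}\cdot\frac{1-c^2}{|1-c\zeta|^2}\Big)d\sigma(\zeta).
\]
Then the Cauchy dual of $M_z$ on $D(\mu)$ is subnormal.
\end{theorem}

Our starting point is the key idea of \cite{GGR}. The differences of the two sides of \eqref{hyp} are positive $T$-invariant forms, and summing them along the powers of $L_T$ recovers the norm of $\HH$. In \cite{GGR} this yields a model for $T$. We use it to study the adjoint of $L_T$, which is $T'$.

Section \ref{s2} records the resulting norm formula. In Section \ref{s3} we dualize it by means of an operator weight that increases along radii. In Section \ref{s4} we show that the radial derivative of the inverse weight supplies the normal operator of Theorem \ref{thmA}. Theorems \ref{thmB} and \ref{thmC} are proved in Sections \ref{s5} and \ref{s6}.

\section{The defect forms and a norm formula}\label{s2}

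Until the proof of Theorem \ref{thmA} is complete, $T$ satisfies its hypotheses. We write $\beta_r=\beta_r(T)$, $L=L_T$ and $\EE=\ker T^*$. The operator $P=I-TL$ is the orthogonal projection onto $\EE$. Constants implicit in $\lesssim$ and $\asymp$ depend only on $m$ and $\|T\|$. The dependence on $\|T\|$ enters only through the proof of Lemma \ref{norm}(ii), and only when $m\geqslant3$.

We need the following result, which for $m=2$ is due to Richter \cite{R1} and Shimorin \cite{Sh1}.

\begin{theorem}[{\cite[Lemma 5.1 and Theorem 5.7]{GGR}}]\label{wold}
We have $\beta_{m-1}\geqslant0$. The subspace $\HH_\infty=\bigcap_nT^n\HH$ reduces $T$, the restriction of $T$ to it is unitary, and $\bigvee_{n\geqslant0}T^n\EE=\HH\ominus\HH_\infty$.
\end{theorem}

By \eqref{hyp}, it follows that $\beta_r\geqslant0$ for $1\leqslant r\leqslant m-1$. In particular $\|L\|\leqslant1$. A unitary operator is its own Cauchy dual, so we may and do assume that $\HH_\infty=\{0\}$.

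Following \cite{GGR}, define positive operators
\[
Q_r=\beta_r-\sum_{k\geqslant1}L^{*k}\beta_{r+1}L^k\quad(1\leqslant r\leqslant m-2),\qquad Q_{m-1}=\beta_{m-1}.
\]
Since $T^*\beta_rT=\beta_r+\beta_{r+1}$ and $LT=I$, we have $T^*Q_rT=Q_r$ for $r\leqslant m-2$, and $T^*Q_{m-1}T\leqslant Q_{m-1}$. Let $\mathcal D_r$ be the closure of $\ran Q_r$, and regard $Y_r=Q_r^{1/2}$ as an operator from $\HH$ to $\mathcal D_r$. Then there is a contraction $W_r$ on $\mathcal D_r$ with
\[
W_rY_r=Y_rT .
\]
Put $E_r=Y_r|_\EE$.

For a vector-valued power series $F=\sum\hat F(n)z^n$ and $\alpha\in\mathbb R$, let
\[
\|F\|_\alpha^2=\sum_{n\geqslant0}(n+1)^\alpha\|\hat F(n)\|^2 .
\]
We write $(F,G)=\sum_n\ip{\hat F(n)}{\hat G(n)}$ for the Cauchy pairing. For $\EE$-valued polynomials $f$ and $g$, set
\[
f(T)=\sum_nT^n\hat f(n),\qquad g(T')=\sum_nT'^{\,n}\hat g(n).
\]
To $f$ we associate the polynomials
\[
G_r(z)=\sum_{k\geqslant0}\big(Y_rL^{k+1}f(T)\big)z^k,\qquad 1\leqslant r\leqslant m-1 .
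\]

\begin{lemma}\label{norm}
For every $\EE$-valued polynomial $f$, the following hold.
\begin{itemize}
\item[(i)] $\displaystyle\|f(T)\|^2=\|f\|_0^2+\sum_{r=1}^{m-1}\sum_{k\geqslant0}\binom k{r-1}\|\hat G_r(k)\|^2$.
\item[(ii)] $\displaystyle\|f(T)\|^2\leqslant\|f\|_0^2+\sum_{r=1}^{m-1}\|G_r\|_{r-1}^2\lesssim\|f(T)\|^2$.
\item[(iii)] If $f_1=(f-f(0))/z$ and $H_r=(G_r-G_r(0))/z$, then
\[
E_rf_1(z)=G_r(0)+(z-W_r)H_r(z).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Put $x_k=L^kf(T)$. Then $x_k=0$ for large $k$, and $x_k=\hat f(k)+Tx_{k+1}$ is an orthogonal decomposition. Hence
\[
\|x_k\|^2=\|\hat f(k)\|^2+\|x_{k+1}\|^2+\ip{\beta_1x_{k+1}}{x_{k+1}}.
\]
Let $s_r=\sum_{k\geqslant0}\binom k{r-1}\ip{\beta_rx_{k+1}}{x_{k+1}}$. Summing over $k$ gives $\|f(T)\|^2=\|f\|_0^2+s_1$. The definition of $Q_r$ and the identity $\sum_{j<k}\binom j{r-1}=\binom kr$ give
\[
s_r=\sum_{k\geqslant0}\binom k{r-1}\|\hat G_r(k)\|^2+s_{r+1},\qquad r\leqslant m-2 .
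\]
For $r=m-1$ the same formula holds without the last term. This proves (i).

We always have $\binom k{r-1}\leqslant(k+1)^{r-1}$, and the two are comparable for $k\geqslant r-1$. For $k<r-1$, use $\|\hat G_r(k)\|^2\leqslant\|\beta_r\|\,\|f(T)\|^2$. This proves (ii), with equality throughout when $m=2$.

Finally, apply $Y_r$ to $x_{k+1}=\hat f(k+1)+Tx_{k+2}$. This gives $G_r=E_rf_1+W_rH_r$, which is (iii).
\end{proof}

\begin{lemma}\label{dual}
The vectors $g(T')$ are dense in $\HH$, and
\[
\|g(T')\|=\sup\{|(f,g)|:\|f(T)\|\leqslant1\}.
\]
Moreover, $\|g(T')\|^2=\|g(0)\|^2+\|(g-g(0))(T')\|^2$.
\end{lemma}

\begin{proof}
If $x$ is orthogonal to $T'^{\,n}\EE$ for every $n$, then $PL^nx=0$ for every $n$. Hence $x=T^nL^nx$ for every $n$, and $x\in\HH_\infty=\{0\}$. Next, $\ip{f(T)}{g(T')}=(f,g)$ because $T'^*=L$, and the vectors $f(T)$ are dense by Theorem \ref{wold}. The last assertion holds because $\ran T'=\ran T$ is orthogonal to $\EE$.
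\end{proof}

\section{An operator weight for the Cauchy dual}\label{s3}

Write $z=\rho e^{i\theta}$ and $t=\log(1/\rho)$. We shall use the elementary inequalities
\[
1-\rho\leqslant t\leqslant\frac{1-\rho^2}{2\rho}\leqslant\frac{1-\rho}\rho .
\]
For an integer $s\geqslant0$ we have $\int_\DD|z|^{2n}t^s\,dA=s!\,2^{-s}(n+1)^{-s-1}$. By Parseval's formula, for integers $0\leqslant j,s\leqslant2m$,
\begin{equation}\label{pars}
\int_\DD\|F^{(j)}\|^2\,t^s\,dA\lesssim\|F\|^2_{2j-s-1}.
\end{equation}

For $1\leqslant r\leqslant m-1$, put
\[
R_r(z)=(I-\bar zW_r)^{-1},\qquad\psi_r(\rho)=e^{2\rho}(1-\rho)^{(1-r)/2}.
\]
Define $\Psi(z):\EE\to\EE\oplus\mathcal D_1\oplus\dots\oplus\mathcal D_{m-1}$ by
\[
\Psi(z)x=\big(x,\ \psi_1R_1E_1x,\ \dots,\ \psi_{m-1}R_{m-1}E_{m-1}x\big),
\]
and let $V=\Psi^*\Psi$. Then $V\geqslant I$. Since $\Psi V^{-1/2}$ is an isometry,
\begin{equation}\label{contr}
\|V^{-1/2}\Psi^*\|\leqslant1 .
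\end{equation}
For an $\EE$-valued polynomial $g$, set
\[
\mathcal I(g)=\int_\DD\ip{V^{-1}g'}{g'}\,t\,dA .
\]
For scalar superharmonic weights, a description of the Cauchy dual by a weighted integral of the derivative occurs in Luo's work on the corona theorem \cite{Luo}. The next proposition is an analogue for operator weights and higher orders.

\begin{prop}\label{dualnorm}
If $g(0)=0$, then $\mathcal I(g)\asymp\|g(T')\|^2$.
\end{prop}

\begin{proof}
\textbf{Upper bound.} By Lemmas \ref{norm}(ii) and \ref{dual}, the functional $f\mapsto(f,g)$ has norm at most $\|g(T')\|$ with respect to the norm $(\|f\|_0^2+\sum_r\|G_r\|^2_{r-1})^{1/2}$. By the Riesz representation theorem, there are power series $F_0$ with coefficients in $\EE$ and $F_r$ with coefficients in $\mathcal D_r$ such that
\[
(f,g)=(f,F_0)+\sum_r(G_r,F_r),\qquad\|F_0\|_0^2+\sum_r\|F_r\|_{1-r}^2\leqslant\|g(T')\|^2 .
\]
For $f=z^ne$ with $e\in\EE$, we have $G_r=\sum_{k<n}z^kW_r^{n-1-k}E_re$. Comparing coefficients gives
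\[
g=F_0+\sum_rzE_r^*R_r^*F_r,\qquad\text{where }R_r(z)^*=(I-zW_r^*)^{-1}.
\]
Since $(zR_r^*)'=R_r^{*2}$, it follows that $g'=\Psi^*h$, where $h$ has the components $F_0'$ and $\psi_r^{-1}(R_r^*F_r+zF_r')$. By \eqref{contr} and the bound $\psi_r^{-2}\leqslant t^{r-1}$,
\[
\mathcal I(g)\leqslant\int_\DD\|F_0'\|^2t\,dA+2\sum_r\int_\DD\big(\|F_r'\|^2+\|R_r^*F_r\|^2\big)t^r\,dA .
\]
By \eqref{pars}, the right side is at most a constant times
\[
\|F_0\|_0^2+\sum_r\big(\|F_r\|^2_{1-r}+\|R_r^*F_r\|^2_{-r-1}\big).
\]
The $n$-th coefficient of $R_r^*F_r$ has norm at most $\sum_{j\leqslant n}\|\hat F_r(j)\|$. Hardy's inequality therefore gives
\[
\|R_r^*F_r\|_{-r-1}^2\leqslant\sum_n\Big(\frac1{n+1}\sum_{j\leqslant n}(j+1)^{(1-r)/2}\|\hat F_r(j)\|\Big)^2\leqslant4\|F_r\|_{1-r}^2 .
\]
Hence $\mathcal I(g)\lesssim\|g(T')\|^2$.

\textbf{Lower bound.} Let $f$ be a polynomial, and let $f_1$ and $H_r$ be as in Lemma \ref{norm}(iii). Put
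\[
u=\sum_n\binom{n+m+1}m\hat f_1(n)z^n=\sum_{j=0}^mc_jz^jf_1^{(j)},
\]
where the numbers $c_j$ depend only on $m$. We have
\[
\int_\DD|z|^{2n}(1-|z|^2)^m\,dA=\frac{n!\,m!}{(n+m+1)!}.
\]
As $g(0)=0$, this gives $(f,g)=\int_\DD\ip u{g'}(1-|z|^2)^m\,dA$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
|(f,g)|^2\lesssim\mathcal I(g)\sum_{j=0}^m\int_\DD\|\Psi f_1^{(j)}\|^2(1-\rho)^{2m-1}\,dA .
\end{equation}
By \eqref{pars}, the first component of $\Psi$ contributes $\lesssim\|f\|_0^2$ to the sum.

For the other components, note that $\|R_r\|\leqslant(1-\rho)^{-1}$. Also $R_r(z-W_r)$ is a contraction, because
\[
\|(I-\bar zW_r)x\|^2-\|(z-W_r)x\|^2=(1-\rho^2)(\|x\|^2-\|W_rx\|^2)\geqslant0 .
\]
Differentiating the identity of Lemma \ref{norm}(iii), we obtain
\begin{align*}
\|R_rE_rf_1\|&\leqslant\|H_r\|+\frac{\|G_r(0)\|}{1-\rho},\\
\|R_rE_rf_1^{(j)}\|&\leqslant\|H_r^{(j)}\|+\frac{j\,\|H_r^{(j-1)}\|}{1-\rho},\qquad1\leqslant j\leqslant m .
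\end{align*}
Here $\psi_r^2(1-\rho)^{2m-1}\lesssim(1-\rho)^{2m-r}$ and $2m-r\geqslant2$. Apply \eqref{pars} with $s=2m-r$ to the first terms and with $s=2m-r-2$ to the second terms. In each case the index that arises is at most $r-1$. So the $r$-th component contributes
\[
\lesssim\|G_r(0)\|^2+\|H_r\|^2_{r-1}\leqslant\|G_r\|^2_{r-1}.
\]
By Lemma \ref{norm}(ii) and \eqref{cs}, $|(f,g)|^2\lesssim\mathcal I(g)\|f(T)\|^2$. Lemma \ref{dual} completes the proof.
\end{proof}

The next lemma says that $V$ increases along radii and that its radial growth controls its whole gradient. Subscripts denote partial derivatives in the coordinates $(t,\theta)$.

\begin{lemma}\label{grad}
On $\DD\setminus\{0\}$ we have $V_t\leqslant0$. If $V_\bullet$ denotes either $V_t$ or $V_\theta$, then
\[
t\,\|V^{-1/2}V_\bullet x\|^2\leqslant(m+4)\ip{-V_tx}x,\qquad x\in\EE .
\]
\end{lemma}

\begin{proof}
Put
\[
B_r=R_r-I,\qquad\kappa_r=\frac{\rho\psi_r'}{\psi_r}=2\rho+\frac{(r-1)\rho}{2(1-\rho)},\qquad M_r=B_r+B_r^*+2\kappa_rI .
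\]
Let $B=0\oplus B_1\oplus\dots\oplus B_{m-1}$, and define $M$ in the same way. Since $(R_r)_t=-B_rR_r$ and $(R_r)_\theta=-iB_rR_r$, we have
\[
V_t=-\Psi^*M\Psi,\qquad V_\theta=i\Psi^*(B^*-B)\Psi .
\]
By \eqref{contr}, it suffices to prove that $M_r\geqslant0$ and that, for $y\in\mathcal D_r$,
\begin{equation}\label{two}
t\|(B_r^*-B_r)y\|^2\leqslant2\ip{M_ry}y,\qquad t\|M_ry\|^2\leqslant(r+5)\ip{M_ry}y .
\end{equation}

We have $\|B_r\|\leqslant\rho/(1-\rho)$ and $\kappa_r\geqslant2\rho$. Therefore
\[
M_r-\rho(I+B_r+B_r^*)=(1-\rho)(B_r+B_r^*)+(2\kappa_r-\rho)I\geqslant0 .
\]
From $B_r=\bar zW_r(I+B_r)$ we get $\|B_ry\|\leqslant\rho\|y+B_ry\|$. Squaring gives
\[
(1-\rho^2)\|B_ry\|^2\leqslant\rho^2\ip{(I+B_r+B_r^*)y}y\leqslant\rho\ip{M_ry}y .
\]
Thus $M_r\geqslant0$ and $t\|B_ry\|^2\leqslant\frac12\ip{M_ry}y$. The same argument applies to $B_r^*=zW_r^*(I+B_r^*)$, and the first inequality in \eqref{two} follows. Finally, $t\rho\leqslant1-\rho$ gives $t\|M_r\|\leqslant r+5$. Since $M_r\geqslant0$, this implies the second inequality.
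\end{proof}

\section{Similarity to a subnormal operator}\label{s4}

Let $\Omega=V^{-1}$, so that $0\leqslant\Omega\leqslant I$. By Lemma \ref{grad},
\[
\Omega_t=-\Omega V_t\Omega\geqslant0 .
\]
Hence $\Omega(\rho e^{i\theta})$ decreases strongly to a positive operator $\Omega(e^{i\theta})$ as $\rho\uparrow1$. Let $d\omega=\pi^{-1}dt\,d\theta$ on $\DD\setminus\{0\}$. For an $\EE$-valued polynomial $g$, define
\[
N(g)^2=\int\ip{\Omega_tg}g\,d\omega+\frac1\pi\int_0^{2\pi}\ip{\Omega(e^{i\theta})g(e^{i\theta})}{g(e^{i\theta})}\,d\theta .
\]
For a constant $e\in\EE$, integration in $t$ gives
\begin{equation}\label{const}
N(e)^2=2\ip{\Omega(0)e}e\leqslant2\|e\|^2 .
\end{equation}

We compare $N$ with $\mathcal I$ by the usual Littlewood--Paley device of integrating by parts and absorbing the cross term. Lemma \ref{grad} makes this possible with constants that do not depend on $\dim\EE$.

\begin{prop}\label{LP}
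If $g(0)=0$, then $N(g)^2\asymp\mathcal I(g)$.
\end{prop}

\begin{proof}
Put $h=zg'$ and $\Theta=\ip{\Omega h}g$. Then $\mathcal I(g)=\int t\ip{\Omega h}h\,d\omega$, which is finite. The function $\Theta$ is bounded, and it is $O(e^{-2t})$ as $t\to\infty$.

Since $g_t=-h$, we have $\partial_t\ip{\Omega g}g=\ip{\Omega_tg}g-2\operatorname{Re}\Theta$. Integrate over $t>\varepsilon$ and let $\varepsilon\to0$. This gives
\begin{equation}\label{N2}
N(g)^2=2\operatorname{Re}\int\Theta\,d\omega<\infty .
\end{equation}

Let $\delta=\frac12(-\partial_t+i\partial_\theta)$, that is, $\delta=\bar z\,\partial/\partial\bar z$. Then
\begin{equation}\label{dbar}
\delta\Theta=\ip{(\delta\Omega)h}g+\ip{\Omega h}h .
\end{equation}
For either partial derivative, $\Omega_\bullet=-\Omega V_\bullet\Omega$. So Lemma \ref{grad}, applied with $x=\Omega g$, gives
\begin{align*}
t\,|\ip{\Omega_\bullet h}g|&=t\,|\ip{V^{-1/2}h}{V^{-1/2}V_\bullet\Omega g}|\\
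&\leqslant\sqrt{m+4}\,\big(t\ip{\Omega h}h\big)^{1/2}\ip{\Omega_tg}g^{1/2}.
\end{align*}
It follows that
\[
\int t\,|\ip{(\delta\Omega)h}g|\,d\omega\leqslant\sqrt{m+4}\;\mathcal I(g)^{1/2}N(g).
\]
Multiply \eqref{dbar} by $t$ and integrate. Integration by parts turns the left side into $\frac12\int\Theta\,d\omega$, since $t\Theta$ vanishes at both ends of the interval $0<t<\infty$. Taking real parts and using \eqref{N2}, we obtain
\[
\big|\mathcal I(g)-\tfrac14N(g)^2\big|\leqslant\sqrt{m+4}\;\mathcal I(g)^{1/2}N(g).
\]
Both $\mathcal I(g)$ and $N(g)$ are finite, so the assertion follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmA}}]
Let $g$ be a polynomial and $g_0=g-g(0)$. By \eqref{const}, we have $|N(g)-N(g_0)|\leqslant\sqrt2\,\|g(0)\|$. Propositions \ref{LP} and \ref{dualnorm} and Lemma \ref{dual} now give
\begin{equation}\label{equiv}
\|g(0)\|^2+N(g)^2\asymp\|g(0)\|^2+N(g_0)^2\asymp\|g(T')\|^2 .
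\end{equation}
Let
\[
\mathcal K=\EE\oplus L^2(d\omega;\EE)\oplus L^2(\TT,d\theta/\pi;\EE).
\]
Let $J$ act as $0$ on the first summand and as multiplication by $z$ on the other two. Then $J$ is a normal contraction. Define
\[
X\big(g(T')\big)=\big(g(0),\ \Omega_t^{1/2}g,\ \Omega^{1/2}g|_\TT\big).
\]
By \eqref{equiv} and Lemma \ref{dual}, $X$ extends to an operator on $\HH$ with $\|Xx\|\asymp\|x\|$. Since $T'g(T')=(zg)(T')$, we have $XT'=JX$. Multiplying $X$ by a constant gives the stated bounds. The range of $X$ is closed and invariant under $J$, so $T'$ is similar to the restriction of $J$ to this range.
\end{proof}

The inequality in the next corollary is the one through which Shimorin \cite{Sh1} proved Beurling's theorem for the Bergman shift. The corollary shows that, up to an equivalent norm, it has only subnormal solutions.

\begin{cor}
Suppose that $S$ is a bounded operator on $\HH$ satisfying
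\[
\|Sx+y\|^2\leqslant2(\|x\|^2+\|Sy\|^2),\qquad x,y\in\HH .
\]
Then $S$ is similar to a subnormal contraction, with an absolute bound on the condition number.
\end{cor}

\begin{proof}
We recall Shimorin's argument. Taking $x=0$ shows that $S$ is left invertible. The hypothesis says that the row operator $\big(S\ \ (S^*S)^{-1/2}\big)$ has norm at most $\sqrt2$, that is, $SS^*+(S^*S)^{-1}\leqslant2I$. Put $T=S'$. Then $S^*T=I$ and $T^*T=(S^*S)^{-1}$. Multiplying the inequality by $T^*$ on the left and $T$ on the right gives $\beta_2(T)\leqslant0$. As $T'=S$, Theorem \ref{thmA} applies.
\end{proof}

\begin{rem}
If the constant in Theorem \ref{thmA} can be taken arbitrarily close to $1$ for a given $T$, then $T'$ satisfies \eqref{agler} and is subnormal. By the counterexamples of \cite{ACJS1}, the best absolute constant is therefore larger than $1$.
\end{rem}

\section{Measures failing the Szeg\H o condition}\label{s5}

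In this section $T$ is the shift on $D(\mu)$ and $S=T'$. We use the objects of Section \ref{s2} with $m=2$, and write $\mathcal D=\mathcal D_1$, $Y=Y_1$, $E=E_1$ and $U=W_1$. Since $T^*\beta_1T=\beta_1$, the operator $U$ is an isometry. The vectors $U^jEx$ span a dense subspace of $\mathcal D$, and \eqref{gram} gives
\begin{equation}\label{mom}
\ip{U^jEx}{U^kEy}=\int_\TT\zeta^{j-k}\,d\ip{\mu(\zeta)x}y .
\end{equation}
Define operators on $\mathcal D$ by
\[
K=(I+\beta_1)^{-1}|_{\mathcal D},\qquad S_0=K^{1/2}UK^{1/2}.
\]
The operator $K$ is a positive invertible contraction.

We first pass from $S$ to $S_0$. Related reductions to the defect space are used in \cite{ACJS1,BS}.

\begin{lemma}\label{reduce}
The operator $S$ is subnormal if and only if $S_0$ is subnormal.
\end{lemma}

\begin{proof}
The operator $D=K^{1/2}Y$ has dense range in $\mathcal D$, and
\[
D^*D=\beta_1(I+\beta_1)^{-1}=I-S^*S .
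\]
Also
\[
DS=K^{1/2}YT(I+\beta_1)^{-1}=K^{1/2}UKY=S_0D .
\]
Hence $\beta_{r+1}(S)=-D^*\beta_r(S_0)D$ for $r\geqslant0$. Both $S$ and $S_0$ are contractions, so the lemma follows from \eqref{agler}.
\end{proof}

\begin{lemma}\label{thin}
Under the hypotheses of Theorem \ref{thmB}, the operator $U$ is unitary,
\begin{equation}\label{ricc}
K^{-1}+UKU^*=2I+EE^*,
\end{equation}
and the spectrum of $S_0$ meets $\DD$ in an at most countable set.
\end{lemma}

\begin{proof}
By \eqref{szego} and Szeg\H o's theorem, there are polynomials $p_n$ with $\int|1-\zeta p_n|^2d\tau\to0$. By \eqref{mom},
\[
\|Ex-Up_n(U)Ex\|^2\leqslant\|x\|^2\int_\TT|1-\zeta p_n|^2\,d\tau\longrightarrow0 .
\]
Thus $\ran E$ lies in the closed subspace $\ran U$. So does $U^j\ran E$ for every $j$, and $U$ is onto.

Multiply the identity $I=P+T(I+\beta_1)^{-1}T^*$ by $Y$ on the left and $Y^*$ on the right. Since $YY^*=K^{-1}-I$ and $YPY^*=EE^*$, we get
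\[
K^{-1}-I=EE^*+U(I-K)U^*.
\]
As $U$ is unitary, this is \eqref{ricc}.

For $\lambda\in\DD$, equation \eqref{ricc} gives the factorization
\begin{align*}
(UK-\lambda)K^{-1}(I-\lambda KU^*)&=U-\lambda(K^{-1}+UKU^*)+\lambda^2U^*\\
&=U^*(U-\lambda)^2\big[I-\lambda U(U-\lambda)^{-2}EE^*\big].
\end{align*}
The operators $I-\lambda KU^*$ and $U-\lambda$ are invertible. So $UK-\lambda$ is invertible exactly when the operator in square brackets is. Since $E^*E=\mu(\TT)$, the operator $EE^*$ is of trace class. The Fredholm determinant of the bracket is holomorphic in $\DD$ and equals $1$ at $\lambda=0$, so it has at most countably many zeros. Finally, $S_0$ is similar to $UK$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmB}}]
Suppose that $S$ is subnormal. By Lemmas \ref{reduce} and \ref{thin}, $S_0$ is a subnormal contraction whose spectrum has area zero. Putnam's inequality \cite{Pu} states that a hyponormal operator $Z$ satisfies $\pi\|Z^*Z-ZZ^*\|\leqslant\operatorname{Area}(\operatorname{spec}Z)$. Therefore $S_0$ is normal.

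Cancelling $K^{1/2}$ on both sides of $S_0^*S_0=S_0S_0^*$ gives $U^*KU=UKU^*$. This says that $K$ commutes with $U^2$. By \eqref{ricc}, $EE^*$ then commutes with $U^2$ as well.

Let $F$ be the spectral measure of $U$. By \eqref{mom}, $\mu=E^*F(\cdot)E$. The eigenspaces of the compact operator $EE^*$ for its non-zero eigenvalues are finite-dimensional, reduce $U^2$, and span the closure of $\ran E$. Hence $\ran E$ lies in the closed span of the eigenvectors of $U^2$, and $\mu$ is purely atomic.

The projection $F_\zeta=F(\{\zeta,-\zeta\})$ onto $\ker(U^2-\zeta^2)$ commutes with $EE^*$. If $\zeta^2\ne\eta^2$, then
\[
\mu(\{\zeta,-\zeta\})\,\mu(\{\eta,-\eta\})=E^*F_\zeta EE^*F_\eta E=E^*EE^*F_\zeta F_\eta E=0 .
\]
This is \eqref{orth}.

Conversely, suppose that $\mu$ is purely atomic and satisfies \eqref{orth}. The closed ranges of the operators $\mu(\{\zeta,-\zeta\})$, for distinct antipodal pairs, are mutually orthogonal. By \eqref{gram}, $T$ is an orthogonal direct sum of an isometry and of shifts whose measures are each carried by a single pair. The Cauchy dual is the corresponding direct sum, and an isometry is its own Cauchy dual. We may therefore assume that $\mu$ is carried by $\{\zeta,-\zeta\}$.

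In that case \eqref{mom} gives $U^2=\zeta^2I$. So $\bar\zeta U$ is a self-adjoint unitary, and $\bar\zeta S_0$ is self-adjoint. By Lemma \ref{reduce}, $S$ is subnormal.

For a scalar measure, \eqref{orth} says that at most one antipodal pair has positive mass. Every singular measure satisfies \eqref{szego}, so the last assertion follows.
\end{proof}

\section{A family of absolutely continuous examples}\label{s6}

We begin by realizing the Cauchy dual as a multiplication operator. Let $\mu$ be a scalar measure and $T$ the shift on $D(\mu)$. For $f\in D(\mu)$, put
\[
(\Gamma f)(\xi)=\sum_{n\geqslant0}\ip f{z^n}\xi^n,\qquad\xi\in\DD .
\]
The series converges because $\|z^n\|^2=O(n)$, and $\Gamma$ is injective because the polynomials are dense. Thus $\Gamma$ is unitary onto the Hilbert space with reproducing kernel
\[
k_\mu(\xi,\eta)=\sum_{j,k\geqslant0}\ip{z^j}{z^k}\,\xi^k\bar\eta^j .
\]
Since $L_T1=0$ and $L_Tz^n=z^{n-1}$ for $n\geqslant1$, the map $\Gamma$ carries $T'$ to multiplication by $\xi$. So $T'$ is subnormal whenever $k_\mu$ is the kernel of a weighted Bergman space.

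\begin{proof}[\textbf{Proof of Theorem \ref{thmC}}]
Write $x=\xi$, $y=\bar\eta$, $p=xy$ and $q=1-2c^2$. The $n$-th moment of $\mu$ is $\frac12\delta_{n0}+c^{2+|n|}/q$. By \eqref{gram},
\[
(1-p)^2k_\mu=1-\frac p2+\frac{c^2}q\cdot\frac{p(1-c^2p)}{(1-cx)(1-cy)} .
\]
Expanding both sides shows that this is equivalent to
\begin{equation}\label{kmu}
(1-cx)(1-cy)(1-p)^2k_\mu=2c^2+\Big(1-\frac p2\Big)\frac{(q-cx)(q-cy)}q .
\end{equation}

By the intermediate value theorem, there is a number $s$ with $0<s<\min(1,q^2/c^2)$ and
\begin{equation}\label{s}
(1-s)\Big(1-\frac{c^2s}{q^2}\Big)=\frac{4c^2s}q .
\end{equation}
Put $a=cs/q$. Then $a^2<s<1$, so $\gamma=(s-1)/(1-a^2)$ lies in $(-1,0)$.

The Bergman space with weight $|\xi|^{2\gamma}$ has kernel $(1-p)^{-2}+\gamma(1-p)^{-1}$. We change variables by a M\"obius map. We also use the fact that multiplying a weight by $|\varphi|^2$, with $\varphi$ holomorphic and zero-free, divides the kernel by $\varphi(\xi)\overline{\varphi(\eta)}$. It follows that the weight
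\[
w(\xi)=\Big|\frac{\xi-a}{1-a\xi}\Big|^{2\gamma}\frac1{|1-a\xi|^2}
\]
has the kernel
\[
k=\frac{(1-ax)(1-ay)+(s-1)(1-p)}{(1-p)^2}.
\]
Put
\[
k_0=\frac{k(\xi,0)k(0,\eta)}{k(0,0)}=\frac{(s-ax)(s-ay)}s=\frac s{q^2}(q-cx)(q-cy).
\]
By direct calculation and \eqref{s},
\[
(1-p)^2k-k_0=(1-s)\Big(1-\frac{a^2}s\Big)p=\frac{4c^2s}q\,p .
\]
The functions vanishing at the origin have the kernel $k-k_0$. Hence the weight $|\xi|^2w$ has the kernel
\[
\frac{k-k_0}p=\frac{4c^2s/q+(2-p)k_0}{(1-p)^2}=\frac{2s}q(1-cx)(1-cy)\,k_\mu ,
\]
where the last equality is \eqref{kmu}. Therefore $k_\mu$ is the kernel of the Bergman space with weight $(2s/q)\,|\xi(1-c\xi)|^2\,w(\xi)$, and $T'$ is subnormal.
\end{proof}

\end{document}
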